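\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}

\begin{document}

\title{$SU_q(5)\times SU_L(5)$ model: true unification for the $SU_L(4)$
electroweak theory with fractionally charged quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractionally charged quarks are usually brought into the $SU_L(4)$ theory of
leptons through an extra $U_X(1)$. This gives up unification and produces a
Landau pole at a few TeV. We construct a renormalizable, anomaly-free model in
four dimensions which has neither defect. Its group is $SU_q(5)\times SU_L(5)$
with an exchange symmetry, so that one coupling describes the strong and
electroweak interactions. The known leptons and the right-handed neutrinos fill
quartets of $SU_L(4)$, and there are no exotic quarks or mirror families. At one
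loop $SU_L(4)$ must break at the scale where
$\sin^2\theta_W=3/26+16\alpha/13\alpha_s$. Two-loop running with nearly
degenerate thresholds puts the dilepton gauge bosons at about 8 TeV and
unification at $3\times10^{10}$ GeV. The gauge couplings remain perturbative up
to the Planck mass. The see-saw mechanism accommodates any neutrino masses and
mixings, and the proton is stable to all orders of perturbation theory.
\end{abstract}

\maketitle

\section{Introduction}

A lepton family with its right-handed neutrino fits into one quartet of
$SU_L(4)$. We use left-handed fields and the convention $Q=T_3+Y$. On the
fundamental representation
\begin{equation}
T_{3L}=\diag(\tfrac12,-\tfrac12,0,0),\qquad
Y_L=\diag(\tfrac12,\tfrac12,0,-1),
\label{gen}
\end{equation}
and $\psi=(e,\nu,N^c,e^c)$ is a $\bar4$. The group contains dilepton gauge
bosons, two of them doubly charged, and it gives $\sin^2\theta_W=1/4$. All its
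representations have integer charges.

To include quarks, Fayyazuddin and Riazuddin \cite{FR} passed to
$SU_L(4)\times U_X(1)$ and added six heavy quarks; see also \cite{FLT,PP}. At
the breaking scale of this group
\begin{equation}
\alpha_X^{-1}=\alpha_Y^{-1}-3\alpha_2^{-1}
=\alpha^{-1}\left(1-4\sin^2\theta_W\right).
\label{old}
\end{equation}
Since $\alpha_X$ is a free parameter, neither the angle nor the scale is
predicted. One obtains only an upper bound on the scale, which is 5.8 TeV in
Ref.~\cite{FR} and 3.8 TeV with standard model running. Moreover
$\alpha_X^{-1}$ is small, so that a Landau pole is close by. The minimal
$SU_L(3)\times U_X(1)$ model has the same problem \cite{DMP}. There the pole has
been postponed by a different treatment of thresholds \cite{Barela} and by extra
matter \cite{Dias,DP,MPR}, but the couplings remain unrelated.

A larger simple electroweak group cannot cure this. In such a group $\tr Q^2$
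and $\tr T_3^2$ have the same ratio in every representation. But the difference
between left- and right-handed color triplets must be zero for $\tr Q^2$ and
nonzero for $\tr T_3^2$.

Three other approaches are known. One may break the group on an orbifold and put
the quarks on a brane, as was done for $SU(4)$ in Ref.~\cite{BLWY}; the theory
is then nonrenormalizable. Dimopoulos and Kaplan \cite{DK} mixed an $SU(3)$,
under which all fermions are neutral, with $SU(2)\times U(1)$; the value $1/4$
follows when the other two independent couplings are large. Finally, $SU(16)$
and $SU(15)$ \cite{PSS,FL} have one coupling and contain dileptons, but they
need three mirror families which get mass only from electroweak breaking.

In this paper we obtain true unification with the lepton quartets, fractional
quark charges and only the standard chiral fermions. The starting observation is
that the anomaly-free set $\bar5+10$ of a second $SU(5)$ contains the lepton
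quartet, and that its other charged members can all be made heavy together with
the would-be leptons of the ordinary $SU(5)$. The three measured gauge couplings
then determine the unified coupling, the unification scale and the breaking
scale of $SU_L(4)$, and the last comes out in the TeV region. We know of no
earlier model with these properties.

Several ingredients are borrowed. The lepton quartets and the Higgs quartets and
decuplets are those of Ref.~\cite{FR}. The mixing of gauge groups is that of
Ref.~\cite{DK}, and separate weak groups for quarks and leptons appear in
Ref.~\cite{GJS}. The group $SU(5)\times SU(5)$ has a long history \cite{DW}. The
closest model is that of Tavartkiladze \cite{Tav}, which also has an exchange
symmetry and pairs off the leptons of the first $SU(5)$. There the second factor
breaks to $SU(3)'\times SU(2)'\times U(1)'$, the observed leptons are composite,
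and there is no $SU_L(4)$. Protecting the proton by giving the quarks heavy
partners in place of the light leptons is also a known idea \cite{BC,FG}.

\section{Symmetry group $SU_q(5)\times SU_L(5)$}

We impose a symmetry $\mathcal E$ which exchanges the two factors. There is then
a single gauge coupling $\alpha_U$. The breaking pattern is
\begin{equation}
SU_q(5)\times SU_L(5)\;\xrightarrow{\;M_U\;}\;
SU_c(3)\times SU_q(2)\times U_X(1)\times SU_L(4)\;\xrightarrow{\;M\;}\;
SU_c(3)\times SU_W(2)\times U_Y(1).
\label{chain}
\end{equation}
We first list the fields and calculate $M$ and $M_U$. After that we give a
potential which produces this pattern.

Indices $\alpha,\beta$ refer to $SU_q(5)$ and $a,b$ to $SU_q(2)$. Indices
$I=(i,5)$ refer to $SU_L(5)$, with $i=1,\dots,4$. The standard generators are
$T_3=T_{3q}+T_{3L}$ and $Y=X+Y_L$, so that
\begin{equation}
Q=\diag(-\tfrac13,-\tfrac13,-\tfrac13,1,0)_q+\diag(1,0,0,-1,0)_L .
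\end{equation}
Charge is quantized, and in the symmetry limit
$\sin^2\theta_W=(\frac12+\frac12)/(\frac43+2)=3/10$.

Each of the three families consists of a singlet $n$ and
\begin{align}
T\,(10,1)&=q+u^c+E^c, & F\,(\bar5,1)&=d^c+L,\nonumber\\
T'\,(1,10)&=\chi\,(4)+\sigma\,(6), & F'\,(1,\bar5)&=\psi\,(\bar4)+s\,(1).
\label{ferm}
\end{align}
The anomalies cancel in each factor. The scalars are
\begin{align}
&A\,(24,1),\quad H_d\,(5,1),\quad \Theta\,(5,\overline{10}),\quad B\,(5,5),
\nonumber\\
&h\,(1,5),\quad k\,(1,5),\quad \Phi\,(1,\overline{10}),\quad
S_{1,2}\,(1,15),\quad \Xi\,(\overline{10},\overline{10}),
\label{scal}
\end{align}
together with their images under $\mathcal E$, which we mark by a tilde. The
field $A$ is real, $\Xi$ is its own image, and we write $H_u=\tilde k$. We also
impose a parity $P$. The odd fields are
\begin{equation}
F',\quad \tilde A,\quad \tilde H_d,\quad \tilde\Theta,\quad \tilde B .
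\label{P}
\end{equation}
The parity $\mathcal EP\mathcal E$ is then a symmetry too. It reverses $F$ and
the first line of Eq.~(\ref{scal}). The vacuum will break it and preserve $P$.

At $M_U$ the sextets $\sigma$ become massive, while $P$ forbids a mass term
$\psi\chi$. The scalars which survive below $M_U$ are those needed for the later
breaking and for fermion masses. Under $SU_q(2)\times SU_L(4)\times U_X(1)$ they
are
\begin{equation}
\Sigma\,(2,\bar4,\tfrac12),\quad \eta\,(1,\bar4,0),\quad
\rho\,(1,\bar4,-1),\quad S_{1,2}\,(1,10,0),\quad H\,(2,1,\tfrac12).
\label{light}
\end{equation}
Apart from $H$ these are four quartets and two decuplets, as in the two-stage
version of Ref.~\cite{FR}. Let $\Delta$ be the $4\times4$ matrix with rows
$\Sigma^1,\Sigma^2,\eta,\rho$. For $\langle\Delta\rangle=w\,{\bf 1}$ the vector
boson mass term is
\begin{equation}
{\cal L}_{mass}=w^2\tr\left(g_LW_L-g_qW_q-g_XY_LV\right)^2 .
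\end{equation}
Here $V$ is the $U_X(1)$ boson and $W_q$ occupies the upper $2\times2$ block.
Fifteen bosons become massive:
\begin{equation}
m_Y^2=g_L^2w^2\ \ (11),\qquad
m_{W'}^2=(g_L^2+g_q^2)w^2\ \ (3),\qquad
m_{Z''}^2=(g_L^2+3g_X^2)w^2\ \ (1).
\label{vec}
\end{equation}
The first set contains the dileptons and $W_R^\pm$. The couplings of the
unbroken group are
\begin{equation}
\alpha_2^{-1}=\alpha_q^{-1}+\alpha_L^{-1},\qquad
\alpha_Y^{-1}=\alpha_X^{-1}+3\alpha_L^{-1}.
\label{match}
\end{equation}
Thus the right side of Eq.~(\ref{old}) acquires the positive term
$3\alpha_q^{-1}$, which is what removes the nearby pole. At $M_U$ we must have
\begin{equation}
\alpha_s^{-1}=\alpha_q^{-1}=\alpha_L^{-1}=\tfrac35\alpha_X^{-1}=\alpha_U^{-1}.
\label{bc}
\end{equation}

We now calculate the scales. With Yukawa terms omitted, the renormalization
group equations are \cite{Jones}
\begin{align}
\frac{d\alpha_i^{-1}}{d\ln\mu}&=-\frac{b_i}{2\pi}
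-\sum_j\frac{b_{ij}\alpha_j}{8\pi^2},\qquad
b_i=-\frac{11}3N_i+\frac23\sum_fT_i+\frac13\sum_sT_i,\nonumber\\
b_{ij}&=\delta_{ij}N_i\Big(-\frac{34}3N_i+\frac{10}3\sum_fT_i
+\frac23\sum_sT_i\Big)+2\sum_fT_iC_j+4\sum_sT_iC_j .
\label{rg}
\end{align}
The sums run over Weyl fermions and complex scalars. $T_i$ is the total index of
a multiplet, $C_j$ is its Casimir, and $N_i$ is the adjoint Casimir. Below $M$,
in the order $(Y,2,s)$,
\begin{equation}
b_i=\Big(\frac{41}6,-\frac{19}6,-7\Big),\qquad
b_{ij}=\begin{pmatrix}199/18&9/2&44/3\\ 3/2&35/6&12\\ 11/6&9/2&-26\end{pmatrix}.
\label{bsm}
\end{equation}
Above $M$ the fields $T,F,H$ contribute to $(X,q,s)$ exactly as the standard
model does. Adding $\psi,\chi$ and the other scalars of Eq.~(\ref{light}) gives,
in the order $(X,q,s,L)$,
\begin{equation}
b_i=\Big(\frac{53}6,-\frac52,-7,-10\Big),\qquad
b_{ij}=\begin{pmatrix}523/18&21/2&44/3&45\\ 7/2&29/2&12&15\\
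11/6&9/2&-26&0\\ 3&3&0&57/4\end{pmatrix}.
\label{bint}
\end{equation}
Consider the two combinations
\begin{align}
{\cal C}&=\alpha_Y^{-1}-3\alpha_2^{-1}+\tfrac43\alpha_s^{-1}
=\alpha_X^{-1}-3\alpha_q^{-1}+\tfrac43\alpha_s^{-1},\nonumber\\
{\cal D}&=23\alpha_2^{-1}-3\alpha_Y^{-1}-32\alpha_s^{-1}
=23\alpha_q^{-1}+14\alpha_L^{-1}-3\alpha_X^{-1}-32\alpha_s^{-1}.
\label{CD}
\end{align}
In each line the first form applies below $M$ and the second above it; they
agree at $M$ by Eq.~(\ref{match}). The conditions (\ref{bc}) are equivalent to
${\cal C}={\cal D}=0$ and $\alpha_q=\alpha_s$ at $M_U$. The last of these fixes
how $\alpha_2^{-1}(M)$ is shared between $\alpha_q^{-1}$ and $\alpha_L^{-1}$.

The one-loop coefficient of $\cal C$ is 7 in both ranges. That of $\cal D$ is
$392/3$ below $M$, and above $M$ it is
\[
-\tfrac{115}2-140-\tfrac{53}2+224=0 .
\]
Hence $\cal D$ vanishes already at $M$. This is our main relation:
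\begin{equation}
\sin^2\theta_W(M)=\frac3{26}+\frac{16}{13}\,\frac{\alpha(M)}{\alpha_s(M)} .
\label{main}
\end{equation}
It contains no free coupling, and it replaces the inequality
$\sin^2\theta_W(M)<1/4$ of the $SU_L(4)\times U_X(1)$ model.

As input we take $g_Y=0.35830$, $g_2=0.64779$ and $g_s=1.1666$ at
$\mu_0=173.3$ GeV \cite{But}. These give
$(\alpha_Y^{-1},\alpha_2^{-1},\alpha_s^{-1})=(97.885,\,29.946,\,9.2335)$, so
that ${\cal C}(\mu_0)=20.36$ and ${\cal D}(\mu_0)=99.63$. At one loop
\begin{equation}
\ln\frac M{\mu_0}=\frac{3\pi}{196}\,{\cal D}(\mu_0)=4.79,\qquad
\ln\frac{M_U}{\mu_0}=\frac{2\pi}7\,{\cal C}(\mu_0)=18.27,\qquad
\alpha_U^{-1}=29.59 .
\end{equation}
That is, $M=21$ TeV. The inverse couplings $(X,q,s,L)$ at $M$ are
$(68.27,\,24.23,\,14.57,\,8.13)$. All are positive, so the solution is physical.

To include the two-loop terms we evaluate them on this solution. On each range
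$I_j=\int\alpha_j\,d\ln\mu=(2\pi/b_j)\ln(\alpha_j^{\rm upper}/\alpha_j^{\rm
lower})$. The integrals, and their coefficients from
Eqs.~(\ref{bsm})--(\ref{CD}), are
\[
\begin{array}{c|ccc|cccc|c}
 &\multicolumn{3}{c|}{\mu_0<\mu<M}&\multicolumn{4}{c|}{M<\mu<M_U}&\\
j&Y&2&s&X&q&s&L&\text{weighted sum}\\ \hline
I_j&0.0503&0.1539&0.4095&0.2313&0.5027&0.6359&0.8114&\\
{\cal C}&9&-7&-56&21&-27&-56&0&-67.9\\
{\cal D}&-172/3&-70/3&1064&-70/3&200&1064&819/2&1533
\end{array}
\]
The last column, divided by $8\pi^2$, is to be subtracted from ${\cal C}(\mu_0)$
and ${\cal D}(\mu_0)$. The two logarithms become 3.86 and 19.05, and we obtain
\begin{equation}
M\simeq8\ {\rm TeV},\qquad M_U\simeq3\times10^{10}\ {\rm GeV},\qquad
\alpha_U^{-1}\simeq30.8 .
\label{result}
\end{equation}
The same integrals give $\alpha_L^{-1}\simeq6.8$, $\alpha_q^{-1}\simeq25.1$ and
$\alpha_X^{-1}\simeq73.3$ at $M$.

Above $M_U$ the sums for either factor are $\sum_fT=6$, $\sum_sT=45$,
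$\sum_fTC=19.8$ and $\sum_sTC=267.7$. Here $C$ is the sum of the two Casimirs,
and a real scalar counts one half. The one- and two-loop coefficients of the
common coupling are therefore $2/3$ and $1077$. It follows that
\begin{equation}
\frac{d\alpha_U^{-2}}{d\ln\mu}=-\frac2{3\pi}\alpha_U^{-1}-\frac{1077}{4\pi^2}
>-34 .
\end{equation}
Since $\ln(M_{Pl}/M_U)<20$, we have $\alpha_U^{-1}(M_{Pl})>16$. The largest
gauge coupling between $\mu_0$ and the Planck mass is thus
$\alpha_L(M)\simeq0.15$.

It remains to show that a renormalizable potential with all the symmetries gives
the pattern (\ref{chain}) and the light fields (\ref{light}). We construct one
at tree level in three steps. Below, ``im.'' stands for the $\mathcal E$ image
of the terms shown.

The first breaking comes from
\begin{align}
V_0={}&\lambda_1(\tr A^2+\tr\tilde A^2-30u^2)^2
+\lambda_2(|h|^2+|\tilde h|^2-v^2)^2
+\lambda_3\tr A^2\tr\tilde A^2+\lambda_4|h|^2|\tilde h|^2\nonumber\\
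&+\Big\{\lambda_5\big[\tr A^4-\tfrac7{30}(\tr A^2)^2\big]
+\lambda_6|\tilde h|^2\tr A^2+\text{im.}\Big\},
\end{align}
with all $\lambda$'s positive. The square bracket is nonnegative and vanishes
only in the direction $\diag(2,2,2,-3,-3)$ \cite{Li}. So every term is
nonnegative, and up to symmetries the only zero is
\begin{equation}
A=u\diag(2,2,2,-3,-3),\qquad h^I=v\,\delta^I_5,\qquad \tilde A=\tilde h=0 .
\label{vac}
\end{equation}
All the uneaten components of these four fields are massive. We choose $u$, $v$
and the $\lambda$'s so that the heavy nonsinglet vector bosons, $\tilde A$,
$\tilde h$ and the octet of $A$ have mass $M_U$. The weak triplet of $A$ then
has mass $2M_U$.

The second step gives masses to the other scalars. Define
\begin{align}
\Pi_5&=\frac{9u^2-A^2}{5u^2},&
\Pi_{10}&=\frac{45u^2-2(A^2\otimes1+1\otimes A^2)-A\otimes A}{25u^2},\nonumber\\
\Pi_L&=1-\frac{hh^\dagger\otimes1+1\otimes hh^\dagger}{v^2},&
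\omega_I&=\Phi_{IJ}h^J-vk^*_I .
\end{align}
In the vacuum (\ref{vac}) each $\Pi$ is a projector. The kernel of $\Pi_5$ is
the weak doublet, that of $\Pi_{10}$ is the color singlet, and that of $\Pi_L$
consists of the components $[i5]$. We take
\begin{align}
\frac{V_2}{M_U^2}={}&\Theta^\dagger(\Pi_5+\Pi_L)\Theta
+\Xi^\dagger(\Pi_{10}+\Pi_L-\tfrac75)\Xi+\Phi^\dagger\Pi_L\Phi
+\frac{|\omega|^2}{2v^2}+\frac2{v^2}\sum_{r=1,2}|S_rh^*|^2\nonumber\\
&+|B|^2+|H_d|^2+\frac{H_u^\dagger AH_d+\text{h.c.}}{3u}
+|h|^2\sum_\varphi c_\varphi|\tilde\varphi|^2+\text{im.}
\end{align}
The constants $c_\varphi$ are chosen to give each image field $\tilde\varphi$,
including $H_u$, the diagonal mass $M_U$. In the vacuum the image of the $\Xi$
term is $(\frac95+1-\frac75)|\Xi|^2$, which cancels the constant shown. The
massless fields are then exactly
\begin{equation}
\Sigma^a_i=\Theta^a_{i5},\quad \rho_i=\Xi_{45,i5},\quad
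\eta_i=\frac{\Phi_{i5}+k_i^*}{\sqrt2},\quad S_r^{ij},\quad
H^a=\frac{H_u^a+H_d^a}{\sqrt2},
\end{equation}
as required.

The third step supplies the interactions which tie the phases of these fields
together. With $\Omega^{IJ}=v\Phi^{*IJ}-k^Ih^J+k^Jh^I$ we add
\begin{align}
V_3={}&\xi_1\,\omega_IS_1^{IJ}k_J^*
+\xi_1'\,\Omega^{IJ}\Theta^\alpha_{IJ}H^*_{d\alpha}\nonumber\\
&+\xi_2\,B^*_{\alpha I}S_2^{IJ}\Theta^\alpha_{JK}h^K
+\xi_2'\,B^{\alpha I}\Xi_{\alpha\beta,IJ}h^JH_d^\beta\nonumber\\
&+\xi_3\,\Theta_\alpha^{*IJ}\Theta^\alpha_{IK}h^Kk_J^*
+\xi_3'\,\epsilon^{IK_1K_2K_3K_4}h^J\Theta^\alpha_{IJ}\Theta^\beta_{K_1K_2}
\Xi_{\alpha\beta,K_3K_4}+\text{h.c.}+\text{im.}
\end{align}
Each term has three fields which vanish in the vacuum, so the masses are
unchanged. No term gives a cubic coupling of light fields alone. The two terms
of each line couple one and the same heavy field to a pair of light fields.
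These heavy fields are $\Phi_{i5}-k_i^*$, $B^{ai}$ and $\Theta^a_{ij}$. Their
exchange produces, respectively,
\begin{equation}
O_1=S_1^{ij}\Sigma^a_i\eta_jH_a^*,\qquad
O_2=S_2^{ij}\Sigma^a_i\rho_j\epsilon_{ab}H^b,\qquad O_3=\det\Delta ,
\end{equation}
with independent coefficients proportional to $\xi_r\xi_r'v^2/M_U^2$.

Every other quartic produced by heavy exchange is a combination of products of
$|\Sigma|^2,|\eta|^2,|\rho|^2,|H|^2$ and of
\begin{equation}
|\Sigma\Sigma^\dagger|^2,\quad|\Sigma\eta^\dagger|^2,\quad
|\Sigma\rho^\dagger|^2,\quad|\eta\rho^\dagger|^2,\quad|H^\dagger\Sigma|^2,\quad
|S_1\eta|^2,\quad|S_2\Sigma|^2 .
\label{list}
\end{equation}
Each of these is the restriction of an invariant quartic which contains neither
$A$ nor $h$. To obtain it, replace $\Sigma,\rho,\eta,H$ by
$\Theta,\Xi,\Phi,H_d$ and contract the additional indices. Their coefficients
can therefore be set to any values without disturbing the first two steps. We
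may also add mass terms of order $M$ and a cubic term $S_1^{IJ}k_I^*k_J^*$ with
a coefficient of order $M$. Up to corrections suppressed by $M/M_U$, we can thus
arrange the potential of the light fields to be
\begin{align}
V={}&\lambda\,|\Delta\Delta^\dagger-w^2|^2
+\lambda'\sum_{ij}\big|\Sigma^1_i\Sigma^2_j-\Sigma^1_j\Sigma^2_i
-\epsilon_{ijkl}\eta^{*k}\rho^{*l}\big|^2
+m_1^2\sum_{ij}\Big|S_1^{ij}-\frac{{\cal K}_R}{w^2}\eta^{*i}\eta^{*j}\Big|^2
\nonumber\\
&+m_2^2\sum_{ij}|S_2^{ij}|^2+m_H^2|H|^2+\lambda_H|H|^4
+(\kappa_1O_1+\kappa_2O_2+\text{h.c.}).
\label{Vlow}
\end{align}
Indeed, the quartic parts of the squares expand into $O_3$ and terms of the kind
just listed.

For $H=0$ this potential is a sum of squares. The first vanishes when
$\Delta/w$ is unitary, and the second then requires $\det(\Delta/w)=1$. The
zeros form the single gauge orbit of
\begin{equation}
\Delta=w\,{\bf1},\qquad S_1^{33}={\cal K}_R,\qquad S_2=0 .
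\end{equation}
Of the 32 real components of $\Delta$, the first square gives mass to 16 and the
second to one more. The other 15 are eaten by the bosons (\ref{vec}). Both
decuplets are massive. We therefore have a local minimum with no physical
Goldstone boson. For small $\kappa_{1,2}$ the remaining doublet has a positive
quartic coupling, and $m_H^2$ is adjusted so that
$\langle H^0\rangle=v_L\ll w$. The $P$-odd scalars are superheavy and cannot
appear linearly, so $P$ is unbroken.

We add some remarks on the accuracy of Eq.~(\ref{result}).

\begin{enumerate}
\item Suppose a multiplet has mass $m_j$ in place of its nominal value $M_j=M$
or $M_U$, and contributes $\delta b$ to the one-loop coefficients of the
standard group. Integrating the equation for $\cal D$ gives
\begin{equation}
\delta\ln M=\frac3{392}\sum_jd_j\ln\frac{m_j}{M_j},\qquad
d_j=23\,\delta b_2-3\,\delta b_Y-32\,\delta b_s .
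\label{thr}
\end{equation}
A vector boson is counted together with its Goldstone boson. The
$\overline{\rm MS}$ matching constants \cite{Hall} amount to multiplying the
vector masses by $e^{-1/21}$.

\item In the potential above, the only nonsinglet superheavy scalars away from
$M_U$ are the following. They are labelled by
$SU_c(3)\times SU_q(2)\times SU_L(4)$.
\[
\begin{array}{c|ccccccc}
 &\Theta(3,1,6)&\Xi(3,1,6)&\Xi(\bar3,2,6)&A(1,3,1)&H_{u,d}(1,2,1)&
 H_{u,d}(3,1,1)&H_{u,d}(3,1,1)\\ \hline
m_j^2/M_U^2&2&2&2&4&2&5/3&1/3\\
d_j&-20&-26&32&23/3&10/3&-17/3&-17/3
\end{array}
\]
They give $\delta\ln M=0.025$. If we identify $M$ with $m_Y$, the splitting
$m_{W'}=1.13\,m_Y$, with $d=-161$, gives $-0.15$. The matching constants give
$+0.06$. So an explicit potential realizes Eq.~(\ref{result}) to within ten per
cent.

\item Other spectra give other values. The superheavy vector bosons of the two
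factors have $d=70$ and $-49$, so a factor of two in either mass changes $M$ by
a factor of at most 1.45. The three sextets $\sigma$ together have $d=28$, and
so do the heavy leptons of Sec.~III. Halving the masses of either set lowers $M$
by 14\%. A coherent displacement of many multiplets can change $M$ by an order
of magnitude. As with any intermediate scale in a unified theory,
Eq.~(\ref{result}) is the value for nearly degenerate thresholds and is not a
bound.

\item The hierarchies $v_L\ll M\ll M_U$ are obtained by tuning dimensionful
parameters, as usual without supersymmetry. Our statement of perturbativity
concerns the gauge couplings. We have not followed the running of the Yukawa and
quartic couplings.
\end{enumerate}

\section{Lepton sector of the group $SU_q(5)\times SU_L(5)$}

The Yukawa couplings we need are
\begin{align}
-{\cal L}_Y={}&Y_uTTH_u+Y_dTFH_d^*+y_6T'T'h+y_1FT'\Theta+y_2TT'\Xi+y_3\,nT'\Phi
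\nonumber\\
&+\tfrac12F'(f_1S_1+f_2S_2)F'+\text{h.c.}+\text{im.}
\label{yuk}
\end{align}
The coefficients are matrices in family space, and every term respects both
parities. The term with $y_6$ gives the sextets a mass of order $M_U$. With a
suitable normalization the next three reduce to
\begin{equation}
y_1L_a\Sigma^a_i\chi^i+y_2E^c\rho_i\chi^i+y_3\,n\,\eta_i\chi^i
\;\to\; w\left(y_1L_a\chi^a+y_2E^c\chi^4+y_3\,n\chi^3\right).
\label{heavy}
\end{equation}
Thus the lepton-like members of $T$ and $F$, together with $n$, combine with
$\chi$ into vector-like leptons at the TeV scale. Their masses do not come from
electroweak breaking. We take the Majorana mass of $n$ to be at most of order
$M$. The singlet $s$ receives a Majorana mass from a cubic term
$S_1^{IJ}h_I^*h_J^*$ with a coefficient of order $M$. This induces
$\langle S_1^{55}\rangle\sim M$ and only shifts the mass parameters of
Eq.~(\ref{Vlow}).

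The parity $P$ forbids any mixing of $\psi$ with the fermions in
Eq.~(\ref{heavy}). The observed leptons therefore lie in the quartets $\psi$.

To find their masses, note that the potential (\ref{Vlow}) is quadratic in the
decuplets. For real $\kappa_1$ its minimum in $S_1$ is at
\begin{equation}
S_1^{ij}=\frac{{\cal K}_R}{w^2}\eta^{*i}\eta^{*j}
-\frac{\kappa_1}{2m_1^2}\left(\zeta^i\eta^{*j}+\zeta^j\eta^{*i}\right),\qquad
\zeta^i=\Sigma^{*i}_aH^a .
\end{equation}
In the gauge where $\eta$ points along the third axis, $S_1^{22}=0$. Treating
$S_2$ in the same way, we find to leading order in $v_L/w$
\begin{equation}
{\cal K}'\equiv\langle S_1^{23}\rangle=-\frac{\kappa_1w^2v_L}{2m_1^2},\qquad
{\cal K}\equiv\langle S_2^{14}\rangle=-\frac{\kappa_2w^2v_L}{2m_2^2}.
\end{equation}
The charged lepton mass matrix is $f_2{\cal K}$. In the basis $(\nu,N^c)$ the
neutral mass matrix has the see-saw form
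\begin{equation}
\begin{pmatrix}0&f_1{\cal K}'\\ f_1{\cal K}'&f_1{\cal K}_R\end{pmatrix},\qquad
M_N\simeq f_1{\cal K}_R,\qquad
m_\nu\simeq-\left(\frac{{\cal K}'}{{\cal K}_R}\right)^2M_N .
\end{equation}
The symmetric matrices $f_1$ and $f_2$ are independent. Taking $f_2$ diagonal
and $f_1$ proportional to the desired $m_\nu$ reproduces any lepton masses,
mixing angles and phases. For example, $m_\nu=0.05$ eV and $M_N=500$ GeV
correspond to ${\cal K}'/{\cal K}_R\simeq3\times10^{-7}$.

Because $f_2$ is symmetric, the same family rotation diagonalizes the masses of
$e$ and $e^c$. The doubly charged vector boson therefore couples diagonally to
$ee$, $\mu\mu$ and $\tau\tau$, with strength $g_L/\sqrt2$. This coupling is also
fixed by unification: $g_L(M)\simeq1.36$, about twice the weak coupling. The
processes with $\Delta L_e=-\Delta L_\mu=\pm2$ discussed in Ref.~\cite{FR}
remain. Their vector exchange amplitudes are set by
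\begin{equation}
m_Y/g_L=w\simeq6\ {\rm TeV}.
\end{equation}
Muonium conversion requires this ratio to exceed 2.6 TeV \cite{Will}. The mass
$m_{W'}\simeq9$ TeV is likewise above the direct limit of 6 TeV on a sequential
$W'$ \cite{ATLAS}. We have not made a global fit to indirect constraints.

\section{Quark sector of the group $SU_q(5)\times SU_L(5)$}

The only colored fermions are the six known quarks. They are singlets of
$SU_L(4)$, and their mass matrices are
\begin{equation}
m_u=Y_uv_L/\sqrt2,\qquad m_d=Y_dv_L/\sqrt2 .
\end{equation}
Here $Y_u$ is symmetric and $Y_d$ is arbitrary, which allows any masses and any
CKM matrix. The $SU(5)$ partner of the down quark coupling is $LE^cH^*$, and it
involves only heavy leptons. The unsuccessful relation between down quark and
charged lepton masses therefore does not arise. The three families have the same
gauge charges, and only one light doublet couples to quarks. Hence no field
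below $M_U$ mediates flavor changing neutral currents among quarks at tree
level.

A unification scale of $10^{10}$ GeV would ordinarily be excluded by proton
decay. To see why it is allowed here, consider the unbroken symmetry
\begin{equation}
R=P\,(-1)^{2J},
\end{equation}
where $J$ is the spin. By Eq.~(\ref{P}) the $R$-odd fields are the quarks, the
heavy fermions $L,E^c,n,\chi,\sigma$, and the superheavy scalars
$\tilde A,\tilde H_d,\tilde\Theta,\tilde B$. The ordinary leptons, $N$, $s$ and
all other bosons are even. So the proton is odd, while mesons, photons and light
leptons are even. Every odd color singlet contains either a baryon, an
antibaryon or one of the heavy fields. The proton is therefore the lightest odd
state, and it is stable to all orders of perturbation theory.

Processes with $\Delta B=2$ conserve $R$. Since no colored boson other than the
gluon survives below $M_U$, they need two dimension-six operators or one of
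dimension nine. Their amplitudes are suppressed by at least $M_U^{-4}$. Like
lepton parity in the standard model, $P$ is violated by instantons. Any proton
decay amplitude so induced carries the factor
$e^{-2\pi/\alpha_L}\lesssim10^{-18}$ in addition to $M_U^{-2}$; we have not
calculated its prefactor. The lightest of the leptons in Eq.~(\ref{heavy})
decays to three quarks or three antiquarks through superheavy exchange and is
long-lived. We leave its cosmology aside.

In summary, the $SU_L(4)$ classification of leptons is compatible with
fractionally charged quarks and with a single gauge coupling. Compared with the
$SU_L(4)\times U_X(1)$ model, the theory at the TeV scale has an extra
$SU_q(2)$, and vector-like leptons replace the exotic quarks. Anomalies now
cancel family by family, so they no longer explain the number of families. In
return the strong interaction is unified with the others, charge is quantized,
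and the Landau pole of $U_X(1)$ is gone. The upper bound on the dilepton scale
is replaced by the relation (\ref{main}), which with two-loop corrections places
that scale near 8 TeV.

\begin{thebibliography}{99}
\bibitem{FR} Fayyazuddin and Riazuddin, ``$SU_L(4)\times U(1)$ model for
electroweak unification,'' hep-ph/0403042.
\bibitem{FLT} R. Foot, H. N. Long and T. A. Tran, Phys. Rev. D {\bf 50}, R34
(1994).
\bibitem{PP} F. Pisano and V. Pleitez, Phys. Rev. D {\bf 51}, 3865 (1995).
\bibitem{DMP} A. G. Dias, R. Martinez and V. Pleitez, Eur. Phys. J. C {\bf 39},
101 (2005).
\bibitem{Barela} M. W. Barela, arXiv:2305.05066.
\bibitem{Dias} A. G. Dias, Phys. Rev. D {\bf 71}, 015009 (2005).
\bibitem{DP} A. Doff and C. A. de S. Pires, arXiv:2302.08578.
\bibitem{MPR} S. Morisi, G. P. Perdon\`a and G. Ricciardi, arXiv:2505.15785.
\bibitem{BLWY} C. Balazs, T. Li, F. Wang and J. M. Yang, arXiv:0905.2346.
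\bibitem{DK} S. Dimopoulos and D. E. Kaplan, hep-ph/0201148.
\bibitem{PSS} J. C. Pati, A. Salam and J. Strathdee, Nucl. Phys. B {\bf 185},
445 (1981).
\bibitem{FL} P. H. Frampton and B.-H. Lee, Phys. Rev. Lett. {\bf 64}, 619
(1990).
\bibitem{GJS} H. Georgi, E. Jenkins and E. H. Simmons, Phys. Rev. Lett.
{\bf 62}, 2789 (1989).
\bibitem{DW} A. Davidson and K. C. Wali, Phys. Rev. Lett. {\bf 58}, 2623 (1987).
\bibitem{Tav} Z. Tavartkiladze, arXiv:1403.0025.
\bibitem{BC} S. M. Barr and X. Calmet, arXiv:1404.4594.
\bibitem{FG} B. Fornal and B. Grinstein, Phys. Rev. Lett. {\bf 119}, 241801
(2017).
\bibitem{Jones} D. R. T. Jones, Phys. Rev. D {\bf 25}, 581 (1982).
\bibitem{But} D. Buttazzo {\it et al.}, JHEP {\bf 12}, 089 (2013),
arXiv:1307.3536.
\bibitem{Li} L.-F. Li, Phys. Rev. D {\bf 9}, 1723 (1974).
\bibitem{Hall} S. Weinberg, Phys. Lett. B {\bf 91}, 51 (1980); L. J. Hall, Nucl.
Phys. B {\bf 178}, 75 (1981).
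\bibitem{Will} L. Willmann {\it et al.}, Phys. Rev. Lett. {\bf 82}, 49 (1999).
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. D {\bf 100}, 052013 (2019).
\end{thebibliography}

\end{document}
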